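\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Uniqueness and stability of the electron state localized by the induced surface charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field model of a quantum-well electron attracted by the charge that it induces on a metal or dielectric surface. Its laterally localized state, the inducton, has been obtained variationally and numerically. We prove that at every distance from the surface the model has exactly one nodeless stationary state, up to translation and phase. This state is the only local minimum of the energy, and it is nondegenerate and dynamically stable. Uniqueness and stability extend to every nonincreasing attraction in the plane whose integral exceeds a sharp binding threshold, whereas earlier theorems required special kernels. Uniqueness for all such kernels also holds in a wire, but fails in three dimensions.
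\end{abstract}

\maketitle

An electron moving parallel to a metal surface is attracted by the charge that it induces there. Bednarek, Adamowski, and Szafran \cite{BAS} treated this attraction in the mean-field approximation and found a laterally localized wave packet, which they named the inducton. Their evidence was a Gaussian variational calculation and a numerical solution with imposed rotational symmetry. Later papers studied the packet as a soliton \cite{BSL,VS} and as a means of storing and transporting single electrons \cite{BSDL}. Such calculations cannot exclude competing self-trapped states, or an abrupt change of the packet as the geometry is varied. Both occur for polarons in three dimensions \cite{EH}.

The inducton obeys an equation of Hartree type, for which the existence of minimizers is well understood \cite{Lions,FL}. Uniqueness is harder. Lieb \cite{Lieb} proved it for the three-dimensional Coulomb kernel by using Newton's theorem, and Lenzmann \cite{Lenz} proved nondegeneracy. Fan, Li, and Zhang \cite{FLZ} have recently established both properties for power-law kernels in all dimensions; see also Refs.~\cite{XZZ,Ma}. The three-dimensional Yukawa kernel has been treated as well \cite{Yuk}. The power-law proofs use a scaling identity, so they cover the inducton only at zero distance from the surface. We know of no uniqueness theorem for a general distance.

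In this Letter we prove uniqueness and nondegeneracy for an arbitrary nonincreasing attraction in the plane, with no assumption of homogeneity, smoothness, or weak or strong coupling. We use the height-function coordinates of Delgadino, Yan, and Yao \cite{DYY}, who introduced them for aggregation-diffusion equations and proved that every attractive interaction energy is convex in them. These coordinates have since been applied to Sobolev seminorms of the density \cite{DV} and to fractional Schr\"odinger equations on the line \cite{JZZ}. Our new observation is that the quantum kinetic energy is convex in the same coordinates in two dimensions. We first treat the quantum well, and then turn to one- and three-dimensional systems.

We take the two-dimensional (2D) model of Ref.~\cite{BAS}, with lengths in effective Bohr radii and energies in effective rydbergs. A state is a normalized function $\varphi\in H^1(\mathbb R^2)$, with density $\rho=|\varphi|^2$ and energy
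\begin{gather}
E=T-P,\quad T=\int|\nabla\varphi|^2,\quad P=I(\rho,\rho),\nonumber\\
I(\rho,\tilde\rho)=\iint\rho(x)\,w(|x-x'|)\,\tilde\rho(x')\,d^2x\,d^2x'.
\label{E}
\end{gather}
For a well at distance $d$ from a metal, the kernel is
\begin{equation}
w(r)=(r^2+4d^2)^{-1/2}.
\label{image}
\end{equation}
A dielectric multiplies it by a positive constant, which a change of units removes. More generally, we allow any $w\ge0$ that is nonincreasing, not identically zero, tends to zero at infinity, and belongs to $L^s_{\rm loc}(\mathbb R^2)$ for some $s>1$. Stationary states solve
\begin{equation}
H\varphi=-\mu\varphi,\quad H=-\nabla^2-\Phi,\quad \Phi=2w*\rho .
\label{EL}
\end{equation}
We call such a state nodeless if $\varphi\ge0$ up to a constant phase. Let $\Theta$ be the positive radial $H^1$ solution of $-\nabla^2\Theta+\Theta=\Theta^3$, and put $C_T=\frac12\int\Theta^2\approx5.85$ \cite{Wein}. Our results are the following.

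(A) \emph{If $\int w\,d^2x\le C_T$, there is no nodeless stationary state. If $C_T<\int w\,d^2x\le\infty$, there is exactly one, $\psi$, up to translation and phase. It is radial, with $\psi'(r)<0$ for $r>0$. It is also the unique minimizer of $E$, up to the same symmetries, and $E_0=E[\psi]<0$.}

(B) \emph{In the second case, the kernel of the linearized operator $\mathcal L\eta=(H+\mu)\eta-4\psi\,w*(\psi\eta)$ is spanned by $\partial_1\psi$ and $\partial_2\psi$. There is a constant $C$ such that every state obeys}
\begin{equation}
\delta(\varphi)^2\le C\,(E[\varphi]-E_0),
\label{coer}
\end{equation}
\emph{where $\delta(\varphi)=\inf_{\chi,x_0}\|\varphi-e^{i\chi}\psi(\cdot-x_0)\|_{H^1}$. Normalized solutions of $i\partial_t\varphi=H\varphi$ with $\delta(\varphi(0))\le1$ satisfy $\delta(\varphi(t))\le C\delta(\varphi(0))$ at all times.}

(C) \emph{For kernel (\ref{image}) the state $\psi$ exists for every $d\ge0$ and is the only local minimum of $E$. For $d>0$ it depends analytically on $d$, and}
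\begin{equation}
-\frac1{d^2}\le E_0+\frac1{2d}-\frac1{\sqrt{2d^3}}\le0 .
\label{bounds}
\end{equation}
\emph{With $l=(2d)^{3/4}$, the function $l\psi(lx)$ tends to $\pi^{-1/2}e^{-r^2/2}$ in $H^1$ as $d\to\infty$. At fixed $d$ the tail is exponential: $-\psi'/\psi\to\sqrt\mu$.}

We begin with existence, where the argument is standard \cite{Lions}. Let $E_0=\inf E$; dilating a state shows that $E_0\le0$. With $s'=s/(s-1)$ and any $R>0$,
\begin{equation}
P\le\|w1_{r<R}\|_s\|\rho\|_{s'}+w(R),\quad \|\rho\|_{s'}\le CT^{1/s}.
\label{split}
\end{equation}
Hence $E\ge T/2-C$. The same splitting of $w$ shows that $E$ is smooth on $H^1$, and that $\Phi$ is continuous and vanishes at infinity.

Weinstein's sharp inequality \cite{Wein} reads $\int\rho^2\le T/C_T$, with equality for normalized dilates of $\Theta$. We have $P=\int w\rho_2$, where $\rho_2(x)=\int\rho(x')\rho(x+x')d^2x'$ is strictly smaller than $\rho_2(0)=\int\rho^2$ for $x\ne0$. If $\int w\le C_T$, then $E>0$ for all states, so there is no minimizer. If $\int w>C_T$, wide dilates of $\Theta$ give $P/T\to\int w/C_T$, and $E_0<0$.

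In the latter case let $\varphi_j$ be a minimizing sequence. By (\ref{split}), $\|\rho_j\|_{s'}$ does not tend to zero. Lions' lemma \cite{Lions} then gives a translated subsequence with a weak limit $\varphi$ of squared norm $m>0$. The energy splits as $E[\varphi_j]=E[\varphi]+E[\varphi_j-\varphi]+o(1)$, because $\bar\varphi(\varphi_j-\varphi)\to0$ in $L^1\cap L^{s'}$ and $w*|\varphi|^2$ vanishes at infinity. A function of squared norm $m\le1$ has energy at least $m^2E_0$. Therefore $E_0\ge[m^2+(1-m)^2]E_0$, which forces $m=1$.

Minimizing sequences thus have translated subsequences that converge in $H^1$. If $\varphi$ is a minimizer, so is $|\varphi|$. Both solve (\ref{EL}) with the same $H$ and the same $\mu=2P-T$. The ground state of $H$ is simple, so every minimizer is nodeless.

Next we show that every nodeless stationary state $\varphi$ is radial, using moving planes \cite{GNN,MZ}. By elliptic regularity and the maximum principle, $\varphi$ is positive, of class $C^1$, and tends to zero at infinity. It is the ground state of $H$, and $\mu>0$ because every nonzero attractive potential binds in 2D \cite{Simon}. Let the subscript $\lambda$ denote reflection in the line $x_1=\lambda$. On the half-plane $\Sigma=\{x_1>\lambda\}$,
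\begin{align*}
\Phi-\Phi_\lambda=2\int_\Sigma&\,[w(|x-x'|)-w(|x-x'_\lambda|)]\\
&\times(\varphi^2-\varphi_\lambda^2)(x')\,d^2x' ,
\end{align*}
and the bracket lies between $0$ and $w(|x-x'|)$. Put $v=(\varphi-\varphi_\lambda)_+1_\Sigma$. Then $\Phi-\Phi_\lambda\le4w*(\varphi v)$ on $\Sigma$. We multiply
\begin{equation}
(\mu-\nabla^2)(\varphi-\varphi_\lambda)=\Phi(\varphi-\varphi_\lambda)+(\Phi-\Phi_\lambda)\varphi_\lambda
\label{refl}
\end{equation}
by $v$ and use $I(\varphi v,\varphi v)\le I(v^2,\varphi^2)$ to obtain
\[
\int(|\nabla v|^2+\mu v^2)\le3\int\Phi v^2 .
\]
Choose a disc $\Omega$ outside which $3\Phi\le\mu/2$. The H\"older and Sobolev inequalities now give $v=0$ whenever the area of $\Omega\cap\{v>0\}$ is below a fixed constant. This is the case for large $\lambda$.

Let $\lambda_0$ be the smallest number such that $v=0$ for all $\lambda\ge\lambda_0$. It is finite, since $\varphi$ decays. For these $\lambda$, Eq.~(\ref{refl}) shows that $\varphi_\lambda-\varphi$ is a nonnegative supersolution on $\Sigma$, so it is either positive or identically zero. If it were positive at $\lambda_0$, the area above would remain small for slightly smaller $\lambda$, contrary to the choice of $\lambda_0$. Thus $\varphi$ is symmetric about $x_1=\lambda_0$. It has no parallel symmetry line, so Hopf's lemma gives $\partial_1\varphi<0$ for $x_1>\lambda_0$. The same holds in every direction, and all the symmetry lines pass through the maximum of $\varphi$. Hence $\varphi$ is radial about that point, with $\varphi'<0$ for $r>0$.

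We also need the behavior of $y=-\varphi'/\varphi$ at the two ends. The potential $\Phi$ is radial and nonincreasing, and
\[
r\varphi'(r)=-\int_0^r(\Phi-\mu)\varphi\,\tilde r\,d\tilde r .
\]
It follows that $\varphi\in C^2$, that $\Phi(0)>\mu$, and that $y/r$ has a positive limit at $r=0$. Moreover, $y'=y^2-y/r+\Phi-\mu$. If $y$ exceeded $\sqrt\mu$ by a fixed amount at a sufficiently large $r$, it would blow up. If it fell short by a fixed amount, it would become negative. Therefore $y\to\sqrt\mu$, and $\varphi$ decays exponentially.

We now introduce the coordinates of Ref.~\cite{DYY}. Let $\mathcal C$ be the class of real radial $C^1$ states with $\varphi'<0$ for $r>0$. Regard $\rho$ as a function of the area $A=\pi r^2$, and define
\begin{equation}
p=-\frac{\rho_A}{\rho},\qquad \sigma(A)=\int_0^A\rho\,dA'-A\rho(A),
\label{sigma}
\end{equation}
where subscripts $A$ denote derivatives. Since $\sigma_A=Ap\rho>0$, we can use $\sigma\in(0,1)$ as the independent variable. With a dot for $d/d\sigma$, put
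\[
f=1/A,\qquad h=\rho,\qquad k=-\dot f>0 .
\]
Then $\dot h=-f$ and $phk=f^3$. In particular $h=\int_\sigma^1f\,d\sigma'$ and $\int_0^1f\,d\sigma=\rho(0)$. The density is a mixture of uniformly charged discs of areas $1/f(\sigma)$:
\begin{equation}
\rho(x)=\int_0^1f(\sigma)\,1_{\pi|x|^2<1/f(\sigma)}\,d\sigma .
\label{discs}
\end{equation}
The kinetic energy becomes
\begin{equation}
T=\pi\int_0^\infty Ap^2\rho\,dA=\pi\int_0^1\frac{f^3}{hk}\,d\sigma .
\label{T}
\end{equation}
Here $h$ and $k$ are linear in $f$, and $f^3/(hk)$ is a convex function of $(f,h,k)$. This is the reason for uniqueness.

To make the argument exact, let $\varphi_0$ be a nodeless stationary state centered at the origin, and let $\varphi_1\in\mathcal C$. We compare them at equal $\sigma$. Until the comparison is complete, $A$, $p$, $\rho$, and $\Phi$ without an index refer to $\varphi_0$. We will show that $T$ lies above its tangent at $f_0$, that $P$ lies below its tangent, and that both tangents have the slope
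\begin{equation}
\Gamma(\sigma)=\int_0^A[\Phi(A')-\Phi(A)]\,dA' .
\label{Gamma}
\end{equation}
Note that $0\le\Gamma\le\Phi(0)A$ and $\int A\,d\sigma<\infty$. Since $f_1$ is integrable, and bounded away from $\sigma=0$, the product $\Gamma f_1$ is integrable.

For the kinetic energy, the inequality between the arithmetic and geometric means gives
\begin{equation}
\frac{p_1}{p_0}+\frac{h_1}{h_0}+\frac{k_1}{k_0}\ge3\frac{f_1}{f_0}.
\label{AMGM}
\end{equation}
Define
\[
M=\frac{p_0}{k_0}=A^3p^2\rho,\quad N=\int_0^\sigma\frac{p_0}{h_0}\,d\sigma'=\int_0^AA'p^2\,dA'.
\]
Multiplying (\ref{AMGM}) by $p_0$, we obtain
\begin{equation}
p_1\ge(3Ap-\dot M-N)f_1+\frac{d}{d\sigma}(Mf_1-Nh_1).
\label{cal}
\end{equation}
Direct differentiation gives $\dot M=3Ap+2A^2p_A-A^2p^2$. On the other hand, Eq.~(\ref{EL}) reads
\[
\Phi-\mu=2\pi(Ap)_A-\pi Ap^2 .
\]
Inserting this in (\ref{Gamma}), we find
\[
\Gamma=\pi(A^2p^2-2A^2p_A-N)=\pi(3Ap-\dot M-N).
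\]

The total derivative in (\ref{cal}) integrates to zero. As $\sigma\to0$, the function $p=y/(\pi r)$ has a positive limit, so $M=O(\sigma^{3/2})$ and $N\to0$, while $\sigma f_1$ and $h_1$ are at most $\rho_1(0)$. As $\sigma\to1$, both $M$ and $1-\sigma$ decay exponentially in $r$, while $N=O(A)$, $f_1$ is bounded, and $h_1\le(1-\sigma)f_1$. Thus $T_1\ge\int\Gamma f_1\,d\sigma$, with equality for $\varphi_1=\varphi_0$. Subtracting, we get
\begin{equation}
T_1-T_0\ge\int_0^1\Gamma\,(f_1-f_0)\,d\sigma .
\label{Ttan}
\end{equation}

The concavity of $P$ is due to Ref.~\cite{DYY}. We derive it in an explicit planar form, which is needed for (B). By monotonicity, $w(r)=\int1_{r<c}\,d\nu(c)$ almost everywhere, with a nonzero positive measure $\nu$ on $(0,\infty)$. Equation (\ref{discs}) gives
\[
P=\int d\nu(c)\iint K_c\big(f(\sigma),f(\sigma')\big)\,d\sigma\,d\sigma' ,
\]
with $K_c(f,g)=fgJ$. Here $A=\pi a^2=1/f$, $B=\pi b^2=1/g$, and $J$ is the volume of the set of pairs $(x,x')$ with $|x|<a$, $|x'|<b$, and $|x-x'|<c$.

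The function $J$ is symmetric in $a,b,c$ and homogeneous of degree four. Its derivative $J_A$ is the area common to two discs of radii $b$ and $c$ whose centers are a distance $a$ apart. Suppose that $a,b,c$ are the sides of a triangle with area $S$ and opposite angles $\alpha,\beta,\gamma$. Then
\begin{gather*}
J_A=b^2\gamma+c^2\beta-2S,\\
J_{AA}=-2S/A,\qquad J_{AB}=\gamma/\pi,\\
J=\pi[a^2b^2\gamma+a^2c^2\beta+b^2c^2\alpha-S(a^2+b^2+c^2)].
\end{gather*}
The second line follows from the length $4S/a$ of the common chord and the length $2b\gamma$ of the bounding arc. The third follows from Euler's relation. Consequently,
\begin{align*}
f^2\partial_f^2K_c&=\frac ABJ_{AA}=-\frac{2S}B,\qquad g^2\partial_g^2K_c=-\frac{2S}A,\\
fg\,\partial_f\partial_gK_c&=\frac{J-AJ_A-BJ_B}{AB}+J_{AB}=\frac{2S\cos\gamma}{\pi ab}.
\end{align*}
The second derivative of $K_c$ in the direction $(fu,g\tilde u)$ is therefore $-2G_c$, where
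\begin{equation}
G_c=\frac{S}{\pi a^2b^2}\,(a^2u^2+b^2\tilde u^2-2ab\,u\tilde u\cos\gamma).
\label{G}
\end{equation}
This form is positive definite. If there is no triangle, $K_c$ equals $1$, $\pi c^2f$, or $\pi c^2g$, and we put $G_c=0$. The lens area is a $C^1$ function of $(a,b)$, so $K_c$ is $C^2$ and concave throughout.

Let $\Delta_c(\sigma,\sigma')\ge0$ be the amount by which $K_c$, evaluated at $(f_1(\sigma),f_1(\sigma'))$, lies below its tangent plane at $(f_0(\sigma),f_0(\sigma'))$. We have $\partial_fK_c=g(J-AJ_A)\ge0$, and Eq.~(\ref{discs}) shows that
\[
2\int d\nu\int\partial_fK_c\big(f_0(\sigma),f_0(\sigma')\big)d\sigma'=\int_0^A\Phi\,dA'-A\Phi ,
\]
which is $\Gamma$. Hence
\[
P_1-P_0=\int\Gamma(f_1-f_0)\,d\sigma-\int d\nu\iint\Delta_c\,d\sigma\,d\sigma'.
\]
Together with (\ref{Ttan}), this gives our main inequality,
\begin{equation}
E[\varphi_1]-E[\varphi_0]\ge\int d\nu(c)\iint\Delta_c\,d\sigma\,d\sigma' .
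\label{main}
\end{equation}

Its right-hand side is positive unless $\varphi_1=\varphi_0$. Indeed, suppose that $f_1\ne f_0$ at some $\sigma$. The disc radii of $\varphi_0$ take all positive values. For each $c$ we can therefore choose $\sigma'$ so that the radii at $\sigma$ and $\sigma'$ form a triangle with $c$. By (\ref{G}), $\Delta_c>0$ at this point, and by continuity also near it.

Statement (A) now follows. If there were two different centered nodeless states, each would have a higher energy than the other. Furthermore, symmetric decreasing rearrangement does not raise $E$ \cite{LL}, and a rearranged state is approximated in $H^1$ by its normalized convolutions with narrow Gaussians, which belong to $\mathcal C$. By (\ref{main}), every nodeless stationary state is thus an absolute minimizer. We have already seen that a minimizer exists precisely when $\int w>C_T$.

Uniqueness also holds when $\mu$ is prescribed instead of the norm. For the kernel $\lambda w$, comparison of the minimizers at two couplings shows that $I(\rho,\rho)$ is nondecreasing and $E_0$ is nonincreasing in $\lambda$. Hence $\mu=\lambda I(\rho,\rho)-E_0$ is strictly increasing. The equation $-\nabla^2u+\mu u=(w*u^2)u$ therefore has at most one positive $H^1$ solution for each $\mu$, up to translation.

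We turn to (B). For real $\eta$ let $Q(\eta)=\langle\eta,\mathcal L\eta\rangle$. For a state $\varphi=\psi+\eta+i\tilde\eta$,
\begin{equation}
E[\varphi]-E_0=Q(\eta)+\langle\tilde\eta,(H+\mu)\tilde\eta\rangle+O(\|\varphi-\psi\|_{H^1}^3).
\label{Taylor}
\end{equation}
In particular, $Q\ge0$ on the orthogonal complement of $\psi$. The form $Q$ decomposes into angular harmonics.

Consider first a radial $\eta\perp\psi$ of the form $\xi\psi$, where $\xi\in C^2$ is constant near the origin and near infinity. For small $\epsilon$ the normalized function $(1+\epsilon\xi)\psi$ belongs to $\mathcal C$. Differentiating (\ref{sigma}) at fixed $\sigma$ gives $f_\epsilon=f_0[1+\epsilon u+o(\epsilon)]$, where
\begin{equation}
u=\frac{2}{A^2p\rho}\left[\int_0^A\psi\eta\,dA'-A\psi\eta\right].
\label{u}
\end{equation}
We divide (\ref{main}) by $\epsilon^2$ and apply Fatou's lemma to get
\begin{equation}
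Q(\eta)\ge\int d\nu\iint G_c\big(u(\sigma),u(\sigma')\big)\,d\sigma\,d\sigma' .
\label{Qrad}
\end{equation}
Such $\eta$ are dense among the radial $H^1$ functions orthogonal to $\psi$, because $C_c^\infty(\mathbb R^2\setminus\{0\})$ is dense in $H^1$. Convergence of radial functions in $H^1$ implies pointwise convergence of (\ref{u}). By Fatou's lemma again, (\ref{Qrad}) holds for all radial $\eta\perp\psi$.

The triangle argument used above shows that the right-hand side of (\ref{Qrad}) vanishes only if $u\equiv0$. In that case $\psi\eta$ is constant, and hence zero. Thus $Q(\eta)>0$ for every nonzero radial $\eta\perp\psi$. Now suppose that $\mathcal L$ annihilates a radial function $t\psi+\eta$ with $\eta\perp\psi$. Then $Q(\eta)=t^2Q(\psi)=-4t^2P$, so $t=0$ and $\eta=0$.

For $\eta=\zeta(r)\cos n\theta$ with $n\ge1$, and likewise for sines, we use a Perron--Frobenius argument, as in Ref.~\cite{Lenz}. The $n$th angular Fourier coefficient of $w(|x-x'|)$ is
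\[
w_n(r,r')=\int\frac{\sin n\gamma}{\pi n}\,d\nu(c).
\]
Here $\gamma$ is the angle opposite $c$ in the triangle with sides $r,r',c$, and is $0$ or $\pi$ if there is no triangle. Since $|\sin n\gamma|\le n\sin\gamma$, we have $|w_n|\le w_1$, and
\[
Q(\zeta\cos n\theta)\ge Q(|\zeta|\cos\theta)+\pi(n^2-1)\int_0^\infty\zeta^2\,\frac{dr}r .
\]
The first term on the right is nonnegative, so $Q$ is strictly positive for $n\ge2$. If $\zeta\cos\theta$ is a zero mode, then so is $|\zeta|\cos\theta$. The latter is a nonnegative supersolution for $\mu-\nabla^2$ in the half-plane $x_1>0$, so $\zeta$ has no zeros for $r>0$. Two independent zero modes could be combined to produce a zero. Hence $\zeta$ is proportional to $\psi'$, and the kernel of $\mathcal L$ is as stated.

Both quadratic forms in (\ref{Taylor}) differ from $\int(|\nabla\eta|^2+\mu\eta^2)$ by a weakly continuous form. Their strict positivity therefore implies coercivity in $H^1$: on $\{\psi,\partial_1\psi,\partial_2\psi\}^\perp$ for the first form, and on $\psi^\perp$ for the second. For small $\delta(\varphi)$, choose the translation and phase that minimize the $L^2$ distance to $\psi$. Then $\eta\perp\nabla\psi$ and $\tilde\eta\perp\psi$, while $\langle\psi,\eta\rangle=-\frac12\|\varphi-\psi\|_2^2$ is of second order. This proves (\ref{coer}) for small $\delta$. For intermediate $\delta$ it follows from uniqueness and the compactness of minimizing sequences, and for large $\delta$ from $E\ge T/2-C$.

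The time-dependent equation has global $H^1$ solutions that conserve the norm and the energy \cite{Caz}. For $\delta\le1$, Eq.~(\ref{Taylor}) gives $E-E_0\le C\delta^2$, so the last assertion of (B) follows from (\ref{coer}). By Galilean invariance it also applies to a moving inducton in its rest frame.

We now prove (C). Kernel (\ref{image}) has an infinite integral, so (A) applies for every $d$. Its Fourier transform $2\pi e^{-2dq}/q$ is positive. At a local minimum $\varphi$, the second variation in a complex direction $\eta\perp\varphi$ gives
\[
\langle\eta,(H+\mu)\eta\rangle\ge4I({\rm Re}\,\bar\varphi\eta,{\rm Re}\,\bar\varphi\eta)\ge0 .
\]
Thus $\varphi$ is the ground state of $H$. It is nodeless and must coincide with $\psi$.

For $d>0$, Eq.~(\ref{EL}) and the normalization condition are analytic in $(\varphi,\mu,d)$. On radial functions, their derivative with respect to $(\varphi,\mu)$ is a Fredholm operator of index zero. It is injective, because $\mathcal L\eta=t\psi$ and $\eta\perp\psi$ imply $Q(\eta)=0$. The implicit function theorem gives an analytic branch of solutions. This branch is $\psi$, since compactness and uniqueness make $\psi$ continuous in $d$.

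Put $D=2d$. The inequality $w\ge1/D-r^2/(2D^3)$, with the Gaussian trial function $\pi^{-1/2}l^{-1}e^{-r^2/2l^2}$, gives $E_0\le-1/D+l^{-2}+l^2/D^3$. At $l=D^{3/4}$ this is the upper bound in (\ref{bounds}).

For the lower bound we pass to a two-body problem, in the manner of Hall and Post \cite{HP}. Let $\Psi=\psi(x)\psi(x')$, and let $\nabla_r=\frac12(\nabla-\nabla')$ act on the relative coordinate. Then $E_0=\iint(2|\nabla_r\Psi|^2-w\Psi^2)$. We expand $\iint|\nabla_r\Psi+\Psi\nabla F|^2\ge0$, with $F=\kappa(r^2+D^2)^{1/2}$. In terms of $t=D(r^2+D^2)^{-1/2}$ this gives
\[
E_0\ge\min_{0\le t\le1}\left[\frac{2\kappa(t+t^3)-t}{D}-2\kappa^2(1-t^2)\right].
\]
The bracket is convex in $t$. For $\kappa=(\sqrt{D+4}-2)/(2D)$ it is stationary at $t=1$. Hence
\[
E_0\ge\frac{4\kappa-1}D\ge-\frac1D+\frac2{D^{3/2}}-\frac4{D^2},
\]
which completes (\ref{bounds}).

Finally, let $\psi_D(x)=l\psi(lx)$. The upper bound states that
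\[
T[\psi_D]+\iint V_D(|x-x'|)\,\psi_D^2(x)\psi_D^2(x')\le2,
\]
where $V_D(r)=D^{1/2}[1-(1+r^2D^{-1/2})^{-1/2}]$ increases to $r^2/2$ as $D\to\infty$. By radial symmetry, the weight of $\psi_D^2$ outside radius $R$ is at most $4/V_D(R)$. The family is therefore compact in $L^2$ as $D\to\infty$. Every limit obeys $T+\langle r^2\rangle\le2$, so it is the oscillator ground state. The inequality also forces the kinetic energies to converge, and the convergence holds in $H^1$. The exponential tail was obtained earlier, so (C) is proved.

Let us examine the role of the dimension. In a quantum wire, with the same assumptions on $w$ on the line, there is always exactly one nodeless stationary state. There is no threshold, because under dilation $T$ falls off quadratically and $P$ at most linearly. The symmetry proof is unchanged, and the comparison is modified as follows. We have $A=2|x|$, $T=\int f^4/(hk)\,d\sigma$, and $\Phi-\mu=2p_A-p^2$. Inequality (\ref{AMGM}) is replaced by
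\[
\frac{p_1f_1}{p_0f_0}+\frac{h_1}{h_0}+\frac{k_1}{k_0}+1\ge4\frac{f_1}{f_0}.
\]
With $M=A^2p^2\rho$ and $N=\int_0^Ap^2dA'$ we find $\Gamma=4p-\dot M-N$. The boundary terms vanish as before, now with $M=O(\sigma^{4/3})$. Thus $T_1\ge\int\Gamma f_1\,d\sigma-T_0$, with equality for $\varphi_1=\varphi_0$, and (\ref{Ttan}) follows. In the triangle region $J=2(ab+bc+ca)-a^2-b^2-c^2$. The function $K_c$ is $C^1$ and piecewise $C^2$, and (\ref{G}) holds with the prefactor $1/(4ab)$. This gives (\ref{main}), with the same strictness.

In three dimensions uniqueness for general kernels is false, even among minimizers, by the mechanism of Emin and Holstein \cite{EH}. Take $w=\lambda1_{r<1}+\epsilon/r$, for which $P\le\lambda CT^{3/2}+\epsilon CT^{1/2}$. Fix $\lambda_1$ so large that some state has $E\le-1$ at $\lambda=\lambda_1$ and $\epsilon=0$. Define $\tau$ by $\lambda_1C\tau^{1/2}=1/2$. For $\lambda\le\lambda_1$ and $T\le\tau$ we have $E\ge T/2-\epsilon CT^{1/2}$. For small $\epsilon>0$ this bound exceeds $-1$ and is positive at $T=\tau$.

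Let $E_-(\lambda)$ and $E_+(\lambda)$ be the infima of $E$ over $T\le\tau$ and $T\ge\tau$. They are continuous in $\lambda$, and $E_-<0$ by dilation. Since $E_+(0)>0$ and $E_+(\lambda_1)\le-1<E_-(\lambda_1)$, they cross at some coupling. There both equal $E_0<0$, and both are attained, by the compactness argument given above. This produces two minimizers, on opposite sides of $T=\tau$.

Reference \cite{BAS} also considers an electron that moves in the whole half-space above the barrier. Our uniqueness proof does not cover that model. It does cover a well of finite width with a fixed subband profile, since the kernel is then an average of kernels (\ref{image}). It also covers a well midway between two metal gates. There $w=2\sum_{n\ge1}(-1)^{n+1}(r^2+4n^2d^2)^{-1/2}$, which is decreasing by the alternating-series test applied to $w'$.

All these results concern the mean-field energy (\ref{E}), in which the induced charge is classical and responds to the probability density. When the polarization is quantized, polaron ground states retain translational symmetry \cite{GL}. Whether a given surface is described by (\ref{E}), and hence whether the photoemission interpretation proposed in Ref.~\cite{BAS} is correct, is a separate question that we do not address.

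In summary, every nonincreasing attraction in the plane supports at most one nodeless self-trapped state. That state exists exactly when $\int w>C_T$, and it is then nondegenerate and stable. For the image-charge attraction there are no metastable packets and no abrupt transitions at any distance from the surface. The Gaussian energy of Ref.~\cite{BAS} is within $1/d^2$ of the exact one, and the Gaussian shape becomes exact as $d\to\infty$.

\end{document}
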